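\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\D}{\mathrm D}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathscr H\mathit{om}}
\newcommand{\Rhom}{\mathscr R\mathit{hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\lis}{\textup{lis-\'et}}
\newcommand{\cart}{\mathrm{cart}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title{The six operations on Artin stacks via Thom systems}
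\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laszlo and Olsson on the six
operations for constructible complexes on Artin stacks, including base change
in the derived category and the K\"unneth formula. The proof uses ordinary
derived categories and the classical theory for schemes. Its main step
expresses $p^!$ as a Hom out of a strictly commutative diagram of shifted
constant sheaves. Base change then becomes an adjunction.
\end{abstract}

\maketitle

\section{Introduction}

Fix a zero-dimensional Gorenstein local ring $\Lambda$ of characteristic $l$,
and an affine regular noetherian scheme $S$ of dimension at most $1$ on which
$l$ is invertible. Schemes of finite type over $S$ are assumed to have finite
$l$-cohomological dimension. A \emph{stack} is an algebraic stack in the sense
of \cite{LMB}, locally of finite type over $S$. We write $\D_c(\X)$ for the
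derived category of lisse-\'etale $\Lambda$-complexes on $\X$ with
constructible cohomology. Its subcategories $\D_c^+(\X)$ and $\D_c^-(\X)$
consist of the complexes bounded below, respectively above, on each
quasi-compact open substack.

Our purpose is to prove the following theorem of Laszlo and Olsson \cite{LO}.
References to that paper follow the numbering of the preprint.

\begin{theorem}\label{main}
Every stack $\X$ has a dualizing complex $\Omega_\X$, and
$D=\Rhom(-,\Omega_\X)$ is an anti-involution of $\D_c(\X)$ exchanging $\D_c^+$
and $\D_c^-$. There are functors
\[
\otimes:\D_c^-(\X)\times\D_c^-(\X)\to\D_c^-(\X),\qquad
\Rhom:\D_c^-(\X)^{\mathrm{op}}\times\D_c^+(\X)\to\D_c^+(\X).
\]
A morphism $f:\X\to\Y$ gives functors $f^*$ and $f^!=Df^*D$ from $\D_c(\Y)$ to
$\D_c(\X)$. If $f$ is of finite type, it also gives
\[
f_*:\D_c^+(\X)\to\D_c^+(\Y),\qquad f_!=Df_*D:\D_c^-(\X)\to\D_c^-(\Y).
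\]
These four functors are compatible with composition. Whenever the terms are
defined, there are canonical isomorphisms as follows.
\begin{enumerate}
\item[(i)] \textup{Adjunction:} $\Rhom(A\otimes B,C)\simeq\Rhom(A,\Rhom(B,C))$,
\[
f_*\Rhom(f^*A,B)\simeq\Rhom(A,f_*B),\qquad
f_*\Rhom(A,f^!B)\simeq\Rhom(f_!A,B),
\]
and likewise for global $\Hom$.
\item[(ii)] \textup{Projection formula:}
$f_!(A\otimes f^*B)\simeq f_!A\otimes B$, and
$f^!\Rhom(A,B)\simeq\Rhom(f^*A,f^!B)$.
\item[(iii)] \textup{Base change:} $p^*f_!\simeq f'_!p'^*$ for every cartesian
square
\begin{equation}\label{square}
\begin{CD}
\X'@>p'>>\X\\ @Vf'VV @VVfV\\ \Y'@>p>>\Y.
\end{CD}
\end{equation}
\item[(iv)] \textup{K\"unneth formula:}
$(f_1\times_Sf_2)_!(A_1\boxtimes A_2)\simeq f_{1!}A_1\boxtimes f_{2!}A_2$.
\end{enumerate}
\end{theorem}

The difficult part is (iii). It is stated in the derived category in
\cite[5.5.6]{LO}, but the published version obtains it only on cohomology
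sheaves; see the introductions of \cite{LZ,Zh}. Zheng \cite{Zh} proved it for a
class of Deligne--Mumford stacks using compactifications. Liu and Zheng
\cite{LZ} proved it in general, by making the whole formalism for schemes
homotopy coherent and then descending it. Both steps have since been reworked
\cite{CLL,HM,Kh}. These $\infty$-categorical theories give more than
\ref{main}, but every proof of (iii) for Artin stacks that we know goes through
one of them.

The idea here is that very little has to be made coherent. Suppose $p$ is a
closed immersion $j$ followed by a smooth morphism $v$ of relative dimension
$c$. Then
\[
p^!B=j^*\Rhom(j_*\Lambda(-c)[-2c],v^*B),
\]
and $p^!$ commutes with $f_*$ by the adjunction between $f^*$ and $f_*$. In
general such factorizations exist only locally on $\Y'$. The complexes
$j_*\Lambda(-c)[-2c]$ of the various factorizations are linked by Gysin maps,
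with no negative Ext groups along these maps. An elementary induction therefore
turns them into a diagram of actual complexes, which we call a \emph{Thom
system}. With it the formula above holds globally (\ref{formula}), and the same
adjunction proves (iii). The same induction constructs $\Omega_\X$, and a bar
construction gives the necessary descent for unbounded complexes.

Several ingredients are borrowed. Gluing $\Omega_\X$ and defining $f_!,f^!$ by
duality is the plan of \cite{LO}, where the gluing is attributed to Laumon. The
formal deductions in \ref{sec-shriek} and \ref{sec-projection} are also those
of \cite{LO}, as is the idea of replacing $p$ by a closed immersion of
simplicial spaces. Our construction of that immersion is a device from rigid
cohomology \cite{CT}. Lemma \ref{rectify} is a variant of \cite[3.2.4]{BBD},
proved by a Reedy induction in the spirit of \cite{DKS}. Vanishing of negative
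Ext groups is used in \cite{LZ} too, to make trace maps coherent. Descent for
unbounded complexes is known, and we prove it with the homotopy colimits of
\cite{BK}. The functors $f^*,f_*$ on $\D_c^+$ are treated in \cite{Ol}. What we
believe to be new is \ref{formula} and the resulting proof of base change. No
result of \cite{LO} or of the $\infty$-categorical theories is used. We do not
revisit the complements in \cite{LO}, such as purity or the comparison with
special base change maps.

\begin{remark}
Boundedness has to be understood locally if $\X$ is not quasi-compact. For
$f:\coprod_n\mathbf A^n_S\to\coprod_nS$, the complex $f_!\Lambda$ has no
uniform upper bound. The functors $f^*,f_*,\otimes,\Rhom$ do preserve uniform
bounds.
\end{remark}

\subsection{Conventions}\label{conventions}

Functors on derived categories are derived, by K-injective and K-flat
resolutions \cite[\S18.6]{KS}. We write $\sHom$ and $f^0_*$ for the underived
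functors on complexes. For a locally constant function $d$, put
$A\tw d=A(d)[2d]$.

A \emph{chart} of $\X$ is a smooth morphism $U\to\X$ from an algebraic space
separated over $S$. Its relative dimension is $d_U$. An \emph{atlas} is a
surjective chart. Charts are stable under products over $\X$, and with \'etale
coverings they define the topos $\X_\lis$. For $A\in\D(\X)$, let $A_U$ be the
restriction to $U_\et$. Restriction is exact and commutes with $\otimes$.

We call $A$ \emph{cartesian} if $t^*A_V\to A_U$ is an isomorphism for every
morphism of charts $t:U\to V$. It is enough to test smooth $t$. Indeed, the
condition then holds for any section of a smooth morphism, and $t$ is a section
of $U\times_\X V\to U$ followed by the smooth projection to $V$. Thus
$A\in\D_c(\X)$ means that $A$ is cartesian with constructible cohomology on
affine charts.

We use three classical facts about separated $S$-schemes of finite type and
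morphisms $g$ between them.
\begin{enumerate}
\item[(A)] The functor $g_*$ preserves $\D_c^+$, and $\Rhom$ sends
$\D_c^-\times\D_c^+$ to $\D_c^+$ \cite[Th.\ finitude, \S1]{SGA45}. On these
categories both commute with smooth pullback \cite[XVI, XVIII]{SGA4}.
\item[(B)] The functor $g_!$ is compatible with composition, base change and
the projection formula, and has a right adjoint $g^!$ on $\D^+$. For $g$ smooth
of relative dimension $d_g$ there is a trace
$\Tr_g:g_!g^*L\tw{d_g}\to L$, obtained from the case $L=\Lambda$ by the
projection formula. It is compatible with composition and base change, and it
induces $g^*\tw{d_g}\simeq g^!$ \cite[XVII, XVIII]{SGA4}.
\item[(C)] For $a:U\to S$, the complex $\omega_U=a^!\Lambda\tw{\dim S}$ is in
$\D^b_c$ and has finite injective dimension. The biduality map for
$\Rhom(-,\omega_U)$ is an isomorphism on $\D_c^b$. In particular
$\Rhom(\omega_U,\omega_U)=\Lambda$. See \cite[Th.\ finitude, \S4]{SGA45} and
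\cite[I.1.5]{SGA5}.
\end{enumerate}

\section{Homological algebra}

\subsection{The descent theorem}

Consider a diagram of topoi indexed by a category $I$. A \emph{system} on it is
a family of modules $F_i$ with transitive maps $t^*F_k\to F_i$ for the arrows
$t:i\to k$. Systems are the modules of the total topos. A complex of systems is
\emph{cartesian} if these maps are quasi-isomorphisms. Restriction to one
index, or from $I'\times I$ to $I'\times\{i\}$, has an exact left adjoint and
so preserves K-injectives. Hence the direct images used below can be computed
for each $i$ separately.

Let $E$ be a topos with a conservative family of points $\xi$, and let
$H:I\to E$ be a diagram. Write $E/H$ for the total topos of the $E/H_i$, and
$\pi:E/H\to E$ for the projection. Let $J_\xi$ be the category of pairs $(i,x)$
with $x\in H_{i,\xi}$. We call $H$ a \emph{resolution} if every $J_\xi$ is
contractible.

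\begin{theorem}\label{descent}
If $H$ is a resolution, then $\pi^*:\D(E)\to\D_\cart(E/H)$ is an equivalence.
\end{theorem}

\begin{proof}
For a contravariant functor $M$ from a category $J$ to complexes, let $B(J,M)$
be the direct sum totalization of the simplicial complex
$q\mapsto\bigoplus_{x_0\to\dots\to x_q}M(x_q)$. The filtration by $q$ is
bounded below and exhaustive. It gives a convergent spectral sequence starting
from the homology of $J$ with coefficients in $H^*M$. So $B(J,-)$ preserves
quasi-isomorphisms. Moreover:
\begin{enumerate}
\item[$(*)$] if $J$ is contractible and $M$ sends arrows to quasi-isomorphisms,
then each $M(x)\to B(J,M)$ is a quasi-isomorphism.
\end{enumerate}

Let $h_{i!}$ be extension by zero from $E/H_i$ to $E$. For a complex of systems
$F$, put
\[
G(F)=\operatorname{Tot}\bigoplus_{i_0\to\dots\to i_q}
h_{i_0!}(F_{i_q}|_{H_{i_0}}),\qquad
\widetilde F_i=\operatorname{Tot}\bigoplus_{i\to i_0\to\dots\to i_q}
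F_{i_q}|_{H_i}.
\]
The $\widetilde F_i$ form a complex of systems. The stalk of $G(F)$ at $\xi$ is
$B(J_\xi,M)$, where $M(i,x)=F_{i,x}$. The stalk of $\widetilde F_i$ at $x$ is
$B((i,x)/J_\xi,M)$. In particular both constructions pass to derived
categories. The transition maps, and the units and counits of the $h_{i!}$,
give natural maps
\[
G(\pi^*A)\to A,\qquad F\leftarrow\widetilde F\to\pi^*G(F).
\]
By $(*)$ these are quasi-isomorphisms for all $A$ and all cartesian $F$. So $G$
is a quasi-inverse of $\pi^*$.
\end{proof}

\begin{example}\label{examples}
(a) A \emph{hypercover} is a strictly simplicial object such that, in each
stalk, every boundary of an $n$-simplex ($n\geq0$) can be filled. It is a
resolution. Indeed, choose a vertex of the stalk and, by induction on
dimension, a cone with that apex over each simplex. This contracts the stalk,
whose barycentric subdivision is the nerve of $J_\xi$.

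(b) Let $H$ be a resolution indexed by $I$. Let $H'_{\bullet i}\to H_i$ be
hypercovers, functorial in $i$. Then $H'$ is a resolution, because
$J'_\xi\to J_\xi$ is cofibred with contractible fibres \cite[\S1]{Qu}.
\end{example}

We apply these terms to diagrams of stacks $H_i$ smooth and representable over
$\X$. In that case we impose the conditions on the sets $\Hom_\X(Z,H_i)$ for
\emph{all} strictly henselian local schemes $Z$ over $\X$. These sets include
the stalks at geometric points of charts, which form a conservative family. The
conditions are stable under base change, and products of hypercovers are
hypercovers. The \v Cech nerve of an atlas is a hypercover with smooth face
maps.

\begin{lemma}\label{refine}
A hypercover $H_\bullet$ by charts receives a termwise \'etale map from a
hypercover $U_\bullet$ whose terms are disjoint unions of affine schemes. If
the $H_n$ are quasi-compact, the $U_n$ can be taken affine. If $H_\bullet$ has
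smooth face maps, so does $U_\bullet$.
\end{lemma}

\begin{proof}
Given $U_0,\dots,U_{n-1}$, let $N_n$ classify an $n$-simplex of $H_\bullet$
with a lifting of its boundary to $U_\bullet$. It is a finite limit of spaces
\'etale over $H_n$, hence \'etale over $H_n$. Let $U_n$ be an \'etale cover of
$N_n$ by affines. To fill a boundary in $U_\bullet(Z)$, fill it in
$H_\bullet(Z)$ and lift the resulting point of $N_n(Z)$. The last two
assertions are clear from the construction.
\end{proof}

For a diagram of charts $U_\bullet$, restriction to the \'etale sites is the
direct image for a morphism $\epsilon:\X_\lis/U_\bullet\to U_{\bullet,\et}$.
The restriction of $\epsilon^*F$ to a chart $x:T\to U_i$ is $x^*F_i$. Thus
$\epsilon_*$ is exact, $\epsilon_*\epsilon^*=\mathrm{id}$, and
$\pi^*A=\epsilon^*A_{U_\bullet}$ for cartesian $A$.

\begin{corollary}\label{descent-stack}
\textup{(i)} If $U_\bullet$ is a resolution of $\X$ by charts, restriction is
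an equivalence $\D_\cart(\X)\to\D_\cart(U_{\bullet,\et})$.

\textup{(ii)} If $A$ is cartesian, then $\Rhom(A,B)_U=\Rhom(A_U,B_U)$ for every
$B\in\D(\X)$ and every chart $U$.
\end{corollary}

\begin{proof}
(i) Both $\pi^*$ and $\epsilon^*$ are fully faithful, hence so is restriction.
If $F$ is cartesian, then $\epsilon^*F\simeq\pi^*A$ for some $A$ by
\ref{descent}. This $A$ is cartesian, since every chart maps \'etale locally to
some $U_i$.

(ii) Over $U$ we have $A=\epsilon^*A_U$. Apply the adjunction for $\epsilon$.
\end{proof}

The proof of (ii) also shows that, in a total topos, $\Rhom$ out of a cartesian
complex is computed termwise.

\begin{remark}
Laszlo and Olsson obtain (i) from an axiomatic theorem \cite[2.2.3]{LO}, which
we do not need. It concerns a flat morphism $\epsilon:E'\to E$ and a category
$\mathscr C$ of modules satisfying $F\simeq R\epsilon_*\epsilon^*F$, and it
asserts that $\D_{\mathscr C}(E)\simeq\D_{\epsilon^*\mathscr C}(E')$. In this
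generality a finiteness condition is required on $E$, and not only on $E'$. For
example, the classifying topos of $\prod_n\mathbf Z_p$ is covered by a point,
with a \v Cech nerve of profinite sets, yet its derived category is not left
complete \cite[3.3.4]{BS}.

For completeness we recall the argument for the corrected form, as in
\cite{SP}. Suppose that, in both topoi, each object of a generating site has a
cofinal family of coverings on whose members the sheaves in question have no
cohomology above a common bound. Take a tower with such cohomology sheaves and
with $M_n=\tau_{\geq-n}M_{n+1}$. The Milnor sequence on those members gives
$\tau_{\geq-n}R\lim_mM_m=M_n$. Apply this to the truncations of
$M\in\D_{\epsilon^*\mathscr C}(E')$, and then to their direct images. One gets
$R^q\epsilon_*M=R^0\epsilon_*\mathscr H^qM$, so the unit and counit are
isomorphisms.
\end{remark}

\subsection{The gluing lemma}

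Let $I$ be a category in which the arrows out of each object $i$ form a finite
poset $i/I$. The index category of strictly simplicial objects is an example.
Suppose given abelian categories $\mathscr A_i$ and a transitive family of
exact functors $t^*:\mathscr A_k\to\mathscr A_i$ for $t:i\to k$. A
\emph{cosystem} is a family of complexes $K_i$ with transitive maps of complexes
$K_i\to t^*K_k$. Note that these go in the direction opposite to that of a
system. A cosystem is \emph{fibrant} if each map
\[
K_i\to M_i:=\varprojlim_{t:i\to k,\ t\neq\mathrm{id}}t^*K_k
\]
is surjective.

\begin{lemma}\label{rectify}
Let $L_i\in\D(\mathscr A_i)$, and let $\gamma_t:L_i\to t^*L_k$ be a transitive
family of morphisms. Assume $\Hom(L_i,t^*L_k[r])=0$ for all $t$ and all $r<0$.
Then there is a fibrant cosystem $K$, with isomorphisms $K_i\simeq L_i$ in
$\D(\mathscr A_i)$, whose transition maps induce the $\gamma_t$. A fibrant
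solution given on a set of indices from which no arrow leaves extends to all of
$I$.
\end{lemma}

\begin{proof}
We construct the missing $K_i$ by induction on the cardinality of $i/I$. For a
non-identity arrow $t:i\to k$ put $F(t)=t^*K_k$. For an upward closed set $Q$
of such arrows put $F(Q)=\varprojlim_QF$. We claim that
\[
\Hom(L_i,F(Q)[r])=0\quad(r<0),\qquad
\Hom(L_i,F(Q))=\varprojlim_{t\in Q}\Hom(L_i,F(t)).
\]
This is trivial for $Q=\emptyset$. Otherwise choose a minimal element
$t:i\to k$ of $Q$, and put $Q'=Q\setminus\{t\}$ and $Q''=\{t':t'>t\}$. The map
$F(t)\to F(Q'')$ is $t^*$ applied to $K_k\to M_k$, so it is surjective. Hence
\[
0\to F(Q)\to F(t)\oplus F(Q')\to F(Q'')\to0
\]
is exact. The claim follows by induction on $|Q|$ from the long exact sequence
for $\Hom(L_i,-)$.

In particular the $\gamma_t$ define a morphism $L_i\to M_i$ in the derived
category. Represent it by maps of complexes
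$L_i\xleftarrow{\sim}K_i\to M_i$. Adding to $K_i$ the contractible complex
$\operatorname{Cone}(\mathrm{id}_{M_i})[-1]$ makes the second map surjective.
\end{proof}

\begin{corollary}\label{glue}
\textup{(i)} Let $U_\bullet$ be a hypercover of $\X$ by charts. Let
$L_n\in\D(U_{n,\et})$ be given with transitive isomorphisms $t^*L_m\simeq L_n$,
and assume $\Hom(L_n,L_n[r])=0$ for $r<0$. Then these data are induced by a
cartesian complex on $\X$.

\textup{(ii)} Let $U_\bullet$ be a resolution of $\X$ by charts. Let $A,B$ be
cartesian, with $\Rhom(A,B)\in\D^{\geq0}$. Then
$\Hom(A,B)=\varprojlim_i\Hom(A_{U_i},B_{U_i})$.
\end{corollary}

\begin{proof}
(i) Lemma \ref{rectify}, applied to the opposite abelian categories, gives a
cartesian complex of systems. Apply \ref{descent-stack}(i).

(ii) The groups in question are the sections of the sheaf
$\mathscr H^0\Rhom(A,B)$ over the final object and over the $U_i$. The final
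object is the colimit of the $U_i$, since the $J_\xi$ are connected.
\end{proof}

The same proof, with \ref{descent} in place of \ref{descent-stack}, gives the
unbounded gluing theorem \cite[2.3.3]{LO} in any topos with enough points, with
no finiteness hypothesis.

\section{Dualizing complex}

\subsection{Gluing the local data}

If a chart $T$ of $\X$ is a disjoint union of affine schemes, put
$\kappa_T=\omega_T\tw{-d_T}$. For a smooth morphism $t:T'\to T$ of such charts,
(B) gives isomorphisms $t^*\kappa_T\simeq\kappa_{T'}$, transitive in $t$. By
(C), $\Rhom(\kappa_T,\kappa_T)=\Lambda$.

\begin{proposition}\label{omega}
There is a cartesian complex $\Omega_\X$ with isomorphisms
$\alpha_T:(\Omega_\X)_T\simeq\kappa_T$, for all affine charts $T$, compatible
with smooth morphisms of charts. It is unique up to unique isomorphism.
\end{proposition}

\begin{proof}
Let $U_0$ be the disjoint union of all affine charts. Refine its \v Cech nerve
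by \ref{refine}, leaving $U_0$ unchanged. By \ref{glue}(i) the $\kappa_{U_n}$
glue to a complex $\Omega_\X$. This defines every $\alpha_T$.

Two isomorphisms $(\Omega_\X)_P\simeq\kappa_P$ differ by a locally constant
function $P\to\Lambda^\times$, so their equality can be tested on a smooth
cover. Since $U_1$ covers $U_0\times_\X U_0$, it follows that
$\mathrm{pr}_1^*\alpha_{T'}=\mathrm{pr}_2^*\alpha_T$ on every affine scheme
smooth over $T'\times_\X T$. Now let $t:T'\to T$ be smooth, and let $P$ be an
affine \'etale cover of $T'\times_\X T$. Then $P$ is also smooth over
$T\times_\X T$, through $t\times\mathrm{id}$. So on $P$ we have
\[
\mathrm{pr}_1^*t^*\alpha_T=\mathrm{pr}_2^*\alpha_T=\mathrm{pr}_1^*\alpha_{T'}.
\]
As $P$ covers $T'$, we get $t^*\alpha_T=\alpha_{T'}$. Uniqueness follows from
\ref{glue}(ii).
\end{proof}

\subsection{Biduality}

Put $D=\Rhom(-,\Omega_\X)$.

\begin{proposition}\label{biduality}
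The functor $D$ preserves $\D_c(\X)$ and exchanges $\D_c^+$ and $\D_c^-$. The
map $A\to DDA$ is an isomorphism for all $A\in\D_c(\X)$.
\end{proposition}

\begin{proof}
On an affine chart, $(DA)_T=\Rhom(A_T,\kappa_T)$ by \ref{descent-stack}(ii).
Since $\kappa_T$ is represented by a bounded complex of injectives, this
functor has finite amplitude. So it exchanges the two boundedness conditions.
Also, constructibility, compatibility with smooth pullback and biduality can be
checked in each degree after replacing $A_T$ by a bounded truncation. They then
follow from (A) and (C).
\end{proof}

\section{The six operations}

\subsection{The functors $\otimes$ and $\Rhom$}

These functors exist and are adjoint in any topos. Restriction to charts
commutes with $\otimes$, so $\otimes$ preserves $\D_c^-$. By
\ref{descent-stack}(ii) and (A), $\Rhom$ sends $\D_c^-\times\D_c^+$ to
$\D_c^+$.

\subsection{The functors $f_*$ and $f^*$}

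Let $f:\X\to\Y$ be a morphism, and write $\X_V=\X\times_\Y V$. The sheaf
$f^0_*F$ is $V\mapsto\Gamma(\X_V,F)$, and $f_*$ is the derived functor of
$f^0_*$. Although $f$ need not define a morphism of lisse-\'etale topoi, each
diagram $V_\bullet$ of charts of $\Y$ gives morphisms of topoi
\[
\X_\lis\xleftarrow{\ \pi\ }\X_\lis/\X_{V_\bullet}
\xrightarrow{\ \phi\ }V_{\bullet,\et}.
\]
Localization preserves K-injectives, so $(f_*B)_{V_\bullet}=\phi_*\pi^*B$.

\begin{lemma}\label{push}
Let $V'_{\bullet i}$ be hypercovers of the $\X_{V_i}$ by charts, functorial in
$i$, and let $g:V'_{\bullet\bullet,\et}\to V_{\bullet,\et}$ be the projection.
Then $(f_*B)_{V_\bullet}\simeq g_*B_{V'_{\bullet\bullet}}$ for $B\in\D(\X)$.
\end{lemma}

\begin{proof}
Let $\rho:\X_\lis/V'_{\bullet\bullet}\to\X_\lis/\X_{V_\bullet}$ be the
projection. The unit $\mathrm{id}\to\rho_*\rho^*$ is an isomorphism, as one
checks for each $i$ by \ref{descent}. Now use $\phi\rho=g\epsilon$.
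\end{proof}

\begin{corollary}
If $f$ is of finite type, then $f_*$ sends $\D_c^+(\X)$ to $\D_c^+(\Y)$.
\end{corollary}

\begin{proof}
For an affine chart $V$, choose by \ref{refine} a hypercover of $\X_V$ by
affine schemes $g_m:V'_m\to V$. Lemma \ref{push} gives a spectral sequence
$R^qg_{m*}B_{V'_m}\Rightarrow\mathscr H^{m+q}(f_*B)_V$. By (A), its terms are
constructible and commute with smooth base change on $V$.
\end{proof}

\begin{proposition}\label{pull}
For cartesian $A$ on $\Y$, the functor $\Hom(A,f_*-)$ on $\D(\X)$ is
corepresented by a cartesian complex $f^*A$. For every morphism
$x:T_\bullet\to V_\bullet$ of diagrams of charts lying over $f$, there is a
canonical isomorphism
\begin{equation}\label{pull-chart}
x^*A_{V_\bullet}\simeq(f^*A)_{T_\bullet}.
\end{equation}
Moreover $f_*\Rhom(f^*A,B)\simeq\Rhom(A,f_*B)$ for all $B\in\D(\X)$.
\end{proposition}

\begin{proof}
Let $W_\bullet$ be the \v Cech nerve of an atlas of $\Y$. By \ref{descent} for
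the resolution $\X_{W_\bullet}$, there is a complex $f^*A$ with
$\pi^*f^*A=\phi^*A_{W_\bullet}$. Using \ref{descent} on $\Y$ and on $\X$, we
get
\[
\Hom(A,f_*B)=\Hom(A_{W_\bullet},(f_*B)_{W_\bullet})
=\Hom(\phi^*A_{W_\bullet},\pi^*B)=\Hom(f^*A,B).
\]

For any $V_\bullet$, the unit $A\to f_*f^*A$ induces a map
$\phi^*A_{V_\bullet}\to\pi^*f^*A$. It is an isomorphism over $W_0$ by
construction. So it is one over every $V_i$, since $V_i$ maps \'etale locally
to $W_0$ and $A$ is cartesian. Restricting to $T_\bullet$ gives
\eqref{pull-chart}. In particular $f^*A$ is cartesian.

Finally, represent $f^*A$ and $B$ by K-injective complexes $C$ and $N$. Then
$f_*^0\sHom(C,N)$ computes $f_*\Rhom(f^*A,B)$, because $N$ remains K-injective
on every localization. The map $f_*^0\sHom(C,N)\to\sHom(f_*^0C,f_*^0N)$,
combined with the unit, gives a morphism
$f_*\Rhom(f^*A,B)\to\Rhom(A,f_*B)$. On a chart $V$ this is the adjunction
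isomorphism for $\phi$.
\end{proof}

By \eqref{pull-chart}, $f^*$ preserves constructibility and bounds. Apply
\eqref{pull-chart} to the \v Cech nerves of compatible atlases, and use
\ref{descent-stack}(i). This shows that $f^*$ commutes with $\otimes$ and with
composition. The isomorphisms obtained are canonical, because
\eqref{pull-chart} is compatible with refinement of atlases. By adjunction,
$f_*$ commutes with composition on $\D_c^+$ for morphisms of finite type.

\subsection{Definition of $f_!$ and $f^!$}\label{sec-shriek}

\begin{definition}
Put $f^!=Df^*D$ on $\D_c(\Y)$. If $f$ is of finite type, put $f_!=Df_*D$ on
$\D_c^-(\X)$.
\end{definition}

Both are compatible with composition, by \ref{biduality}. We shall use the
identities $\Rhom(P,DQ)=D(P\otimes Q)=\Rhom(Q,DP)$, which hold for all $P,Q$.

\begin{proposition}
For $A\in\D_c^-(\X)$ and $B\in\D_c(\Y)$ we have
$\Rhom(f_!A,B)\simeq f_*\Rhom(A,f^!B)$ and $\Hom(f_!A,B)\simeq\Hom(A,f^!B)$.
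\end{proposition}

\begin{proof}
By \ref{biduality} and \ref{pull},
\[
\Rhom(f_!A,B)=\Rhom(DB,f_*DA)=f_*\Rhom(f^*DB,DA)=f_*\Rhom(A,f^!B).
\]
The same computation applies to $\Hom$.
\end{proof}

\begin{remark}
If $\X$ is a separated scheme of finite type, the pullback of $\omega_\X$ has
the property in \ref{omega}. So our functors extend the classical ones, which
are also exchanged by duality. If $f$ is smooth, $f^*\Omega_\Y\tw{d_f}$ has the
property in \ref{omega}, and hence $f^!=f^*\tw{d_f}$.
\end{remark}

\subsection{Projection formula}\label{sec-projection}

\begin{proposition}\label{projection}
For $A\in\D_c^-(\X)$, $B\in\D_c^-(\Y)$ and $C\in\D_c^+(\Y)$ we have
\[
f_!(A\otimes f^*B)\simeq f_!A\otimes B,\qquad
f^!\Rhom(B,C)\simeq\Rhom(f^*B,f^!C).
\]
\end{proposition}

\begin{proof}
The first isomorphism is the dual of $f_*\Rhom(f^*B,DA)\simeq\Rhom(B,f_*DA)$.
The second is the dual of $f^*(B\otimes DC)\simeq f^*B\otimes f^*DC$.
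\end{proof}

\section{Base change}

\subsection{Gysin morphisms}

A \emph{pair} is a closed immersion $j:U\to V$ of algebraic spaces locally of
finite type over $S$. It is \emph{affine} if $V$ is. For a pair we have
$j^!B=j^*\Rhom(j_*\Lambda,B)$. A \emph{morphism of pairs} is a commutative
square
\[
\begin{CD}
U_1@>j_1>>V_1\\ @VuVV @VVvV\\ U_2@>j_2>>V_2
\end{CD}
\]
with $u$ and $v$ smooth. It need not be cartesian. Put $e=d_v-d_u$, a locally
constant function on $U_1$.

\begin{lemma}\label{gysin}
Each morphism of pairs has a \emph{Gysin morphism}
$\gamma:j_{1*}\Lambda\tw{-e}\to v^*j_{2*}\Lambda$ with the following
properties.
\begin{enumerate}
\item[(i)] It is transitive and commutes with any base change $V_2'\to V_2$.
For a cartesian square it is the tautological isomorphism.
\item[(ii)] For $B$ locally bounded below on $V_2$, the map
\[
v^*\Rhom(j_{2*}\Lambda,B)\to\Rhom(j_{1*}\Lambda\tw{-e},v^*B)
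\]
defined by $\gamma$ restricts on $U_1$ to an isomorphism
$u^*j_2^!B\simeq j_1^!v^*B\tw e$. For affine pairs, this corresponds under
\textup{(B)} to the transitivity isomorphism $u^!j_2^!\simeq j_1^!v^!$.
\item[(iii)] The complex $\Rhom(j_{1*}\Lambda\tw{-e},v^*j_{2*}\Lambda)$ is
concentrated in degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the pairs are affine. We have $v_!j_{1*}=j_{2*}u_!$. By
adjunction, for $L\in\D^+(U_2)$ there is a unique morphism
\[
\gamma_L:j_{1*}u^*L\tw{d_u}\to v^*j_{2*}L\tw{d_v}
\quad\text{with}\quad \Tr_v\circ v_!(\gamma_L)=j_{2*}(\Tr_u).
\]
Let $\gamma$ be $\gamma_\Lambda\tw{-d_v}$. Traces are compatible with
composition and base change, so this characterization gives (i). Traces are
compatible with the projection formula, so it also gives
$\gamma_{j_2^*C}=\gamma_\Lambda\otimes v^*C$ for $C\in\D^+(V_2)$.

For (ii), take $C=\Rhom(j_{2*}\Lambda,B)=j_{2*}j_2^!B$. The evaluation map
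$j_{2*}\Lambda\otimes C\to B$ is then the counit $\eta:j_{2*}j_2^!B\to B$. Up
to a twist, the map in (ii) is adjoint, for $(j_{1*},j_1^!)$, to
\[
v^!(\eta)\circ(\gamma_\Lambda\otimes v^*C)=v^!(\eta)\circ\gamma_{j_2^!B}.
\]
By the definition of $\gamma_L$, this in turn is adjoint, for $(v_!,v^!)$, to
the composite of counits
\[
v_!j_{1*}u^!j_2^!B=j_{2*}u_!u^!j_2^!B\to j_{2*}j_2^!B\to B.
\]
That composite defines the transitivity isomorphism, which proves (ii). Taking
$B=j_{2*}\Lambda$ identifies the complex in (iii) with $j_{1*}\Lambda$.

Any morphism of pairs is \'etale locally a morphism of affine pairs, so (iii)
holds in general. Morphisms $j_{1*}\Lambda\tw{-e}\to v^*j_{2*}\Lambda$
therefore form a sheaf on $V_{1,\et}$. By (i), the local $\gamma$ glue.
Properties (i) and (ii) can then be checked locally.
\end{proof}

\subsection{Thom systems}

Let $p:\Y'\to\Y$ be any morphism of stacks. A \emph{pair over $p$} is a pair
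$j:U\to V$ lying over $p$, with $U$ a chart of $\Y'$ and $V$ a chart of $\Y$.
Morphisms of such pairs are required to be morphisms of charts. Put
\[
c=d_V-d_U,\qquad L=j_*\Lambda\tw{-c}.
\]
For a morphism of pairs over $p$ we have $e=c_1-c_2\circ u$. So the Gysin
morphism, twisted by $-c_2$, is a map $\gamma:L_1\to v^*L_2$.

\begin{definition}
An \emph{embedded resolution} of $p$ is a diagram $j:U_\bullet\to V_\bullet$ of
pairs over $p$ such that $U_\bullet$ is a resolution of $\Y'$. No covering
condition is imposed on $V_\bullet$. A \emph{Thom system} on it is a cosystem
of complexes $K_i$ on the $V_{i,\et}$, with isomorphisms $K_i\simeq L_i$ in the
derived category under which the transition maps induce the Gysin morphisms.
\end{definition}

\begin{lemma}\label{embed}
Let $H_\bullet\to W_\bullet$ be a morphism over $p$ of strictly simplicial
charts with smooth face maps, where $H_\bullet$ is a hypercover of $\Y'$. There
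is an embedded resolution $U_\bullet\to V_\bullet$, with $U_\bullet$ a
hypercover, mapping to $H_\bullet\to W_\bullet$ by termwise smooth morphisms.
It carries a fibrant Thom system.
\end{lemma}

\begin{proof}
Take $U_\bullet\to H_\bullet$ as in \ref{refine}. Choose closed immersions
$U_m\to E_m$, with $E_m$ a disjoint union of affine spaces over $S$. Put
\[
V_n=W_n\times_S\prod_{\emptyset\neq\sigma\subseteq[n]}E_{\dim\sigma},
\]
the product being over $S$. The face maps of $V_\bullet$ come from those of
$W_\bullet$ and from projections, so they are smooth. The face maps
$U_n\to U_{\dim\sigma}$ define a morphism $U_\bullet\to V_\bullet$. Each
$U_n\to V_n$ is a closed immersion, because its composite with the separated
projection $V_n\to E_n$ is one. The Thom system exists by \ref{rectify}, whose
hypotheses are \ref{gysin}(i) and (iii).
\end{proof}

The lemma applies to the \v Cech nerves of an atlas $W\to\Y$ and an atlas
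$H\to\Y'\times_\Y W$. So every $p$ has an embedded resolution with a Thom
system.

Let $K$ be a Thom system and $C$ a complex of systems on $V_{\bullet,\et}$. The
complexes $\sHom(K_i,C_i)$ form a complex of \emph{systems} $\sHom(K,C)$. For
an arrow $i\to k$ inducing $v:V_i\to V_k$, the transition map is
\[
v^*\sHom(K_k,C_k)\to\sHom(v^*K_k,v^*C_k)\to\sHom(K_i,C_i).
\]
This is where the direction of the maps in a cosystem is used. Let $[K,-]$ be
the right derived functor of $\sHom(K,-)$. Restriction to $V_i$ preserves
K-injectives, so $[K,C]_i=\Rhom(K_i,C_i)$.

There is also a natural map
\begin{equation*}
[K,C]\otimes A\to[K,C\otimes A].\tag{$\dagger$}
\end{equation*}
To define it, take $C$ K-injective and $A$ K-flat. Then compose
$\sHom(K,C)\otimes A\to\sHom(K,C\otimes A)$ with the map induced by a
K-injective resolution of $C\otimes A$.

\subsection{Computation of $p^!$}

\begin{theorem}\label{formula}
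Let $K$ be a Thom system on an embedded resolution $j:U_\bullet\to V_\bullet$
of $p$. For $B\in\D_c^+(\Y)$ there is a natural isomorphism in
$\D(U_{\bullet,\et})$
\[
(p^!B)_{U_\bullet}\simeq j^*[K,B_{V_\bullet}].
\]
\end{theorem}

\begin{proof}
The right side has terms $j_i^!B_{V_i}\tw{c_i}$. Its transition maps are those
of \ref{gysin}(ii), so it is cartesian. By \ref{descent-stack}(i) it is the
restriction of a cartesian complex $\Phi(B)$ on $\Y'$, functorially in $B$.

We first identify $\Phi(\Omega_\Y)$. For an affine pair over $p$, Proposition
\ref{omega} gives an isomorphism
\[
\theta:\ j^!(\Omega_\Y)_V\tw c\simeq j^!\omega_V\tw{-d_U}
\simeq\omega_U\tw{-d_U}\simeq(\Omega_{\Y'})_U.
\]
By the last assertion of \ref{gysin}(ii) and the transitivity of $(-)^!$, these
isomorphisms are compatible with morphisms of affine pairs. Since
$\Rhom(\omega_U,\omega_U)=\Lambda$, they glue in the \'etale topology. We get
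isomorphisms $\Phi(\Omega_\Y)_{U_i}\simeq(\Omega_{\Y'})_{U_i}$ compatible with
the transition maps. Every chart of $\Y'$ maps locally to some $U_i$, so
$\Rhom(\Phi(\Omega_\Y),\Omega_{\Y'})$ is concentrated in degree $0$. By
\ref{glue}(ii) we obtain $\theta:\Phi(\Omega_\Y)\simeq\Omega_{\Y'}$.

Now put $A=DB$. The map $(\dagger)$ and the evaluation $B\otimes A\to\Omega_\Y$
give
\[
j^*[K,B_{V_\bullet}]\otimes j^*A_{V_\bullet}\to
j^*[K,(\Omega_\Y)_{V_\bullet}].
\]
By \eqref{pull-chart}, \ref{descent-stack}(i) and $\theta$, this is the
restriction of a pairing $\Phi(B)\otimes p^*A\to\Omega_{\Y'}$. The pairing
defines a morphism $\Phi(B)\to Dp^*A=p^!B$, natural in $B$. On $U_i$, writing
$\Omega=(\Omega_\Y)_{V_i}$, this morphism is the twist by $c_i$ of
\[
j_i^!B_{V_i}\to j_i^!\Rhom(A_{V_i},\Omega)\to\Rhom(j_i^*A_{V_i},j_i^!\Omega),
\]
followed by $\theta$. The first arrow is an isomorphism by biduality. The
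second is one because
\[
\Rhom(j_{i*}\Lambda,\Rhom(A_{V_i},\Omega))
=\Rhom(A_{V_i},j_{i*}j_i^!\Omega)
=j_{i*}\Rhom(j_i^*A_{V_i},j_i^!\Omega).\qedhere
\]
\end{proof}

\subsection{The base change theorem}

\begin{theorem}\label{basechange}
In the cartesian square \eqref{square}, let $f$ be of finite type and $p$
arbitrary. There are isomorphisms of functors
\[
p^!f_*\simeq f'_*p'^!\ \text{ on }\D_c^+(\X),\qquad
p^*f_!\simeq f'_!p'^*\ \text{ on }\D_c^-(\X).
\]
\end{theorem}

\begin{proof}
The second is the dual of the first. Choose an embedded resolution
$j:U_\bullet\to V_\bullet$ of $p$ with a Thom system $K$, and the \v Cech nerve
$T_\bullet$ of an atlas of $\X$. Put $U'_{mi}=T_m\times_\Y U_i$ and
$V'_{mi}=T_m\times_\Y V_i$. We get a commutative square of total \'etale topoi
\[
\begin{CD}
U'_{\bullet\bullet}@>j'>>V'_{\bullet\bullet}\\ @VhVV @VVgV\\
U_\bullet@>j>>V_\bullet.
\end{CD}
\]
For each $i$, the diagram $V'_{\bullet i}$ is a hypercover of $\X_{V_i}$, and
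$U'_{\bullet i}$ is a hypercover of $\X'\times_{\Y'}U_i$. By \ref{examples}(b),
$j'$ is an embedded resolution of $p'$. Its function $c$ is the pullback of
that of $j$.

Let $K'_{mi}$ be the pullback of $K_i$ to $V'_{mi}$. The transition squares of
$j'$ are base changes of those of $j$ in the direction $i$, and are cartesian
in the direction $m$. So $K'$ is a Thom system, by \ref{gysin}(i).

We claim that $[K,g_*C]\simeq g_*[K',C]$ for every $C$. Take $C$ K-injective.
Then $g^0_*C$ is K-injective, and ordinary adjunction gives an isomorphism of
complexes of systems $\sHom(K,g^0_*C)=g^0_*\sHom(K',C)$. This yields a morphism
$[K,g_*C]\to g_*[K',C]$. Let $g_i:V'_{\bullet i,\et}\to V_{i,\et}$ be the
projection. As $g_i^*K_i$ is cartesian, $\Rhom(g_i^*K_i,-)$ is computed
termwise. So on $V_i$ our morphism is the adjunction isomorphism
$\Rhom(K_i,g_{i*}C)\simeq g_{i*}\Rhom(g_i^*K_i,C)$, which proves the claim.

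For $B\in\D_c^+(\X)$, put $C=B_{V'_{\bullet\bullet}}$. The complex $[K',C]$ is
supported on $U'_{\bullet\bullet}$, so it equals $j'_*j'^*[K',C]$. Therefore
\begin{align*}
(p^!f_*B)_{U_\bullet}
&\simeq j^*[K,g_*C] &&\text{by \ref{formula} for $p$, and \ref{push}}\\
&\simeq j^*g_*[K',C] &&\text{by the claim}\\
&\simeq h_*j'^*[K',C] &&\text{since }j^*g_*j'_*=j^*j_*h_*=h_*\\
&\simeq h_*(p'^!B)_{U'_{\bullet\bullet}} &&\text{by \ref{formula} for $p'$}\\
&\simeq (f'_*p'^!B)_{U_\bullet} &&\text{by \ref{push}.}
\end{align*}
Both $p^!f_*B$ and $f'_*p'^!B$ are cartesian. By \ref{descent-stack}(i), this
isomorphism comes from a unique isomorphism on $\Y'$, natural in $B$.
\end{proof}

\subsection{Independence of the choices}

\begin{proposition}
The isomorphism of \ref{basechange} is the same for all embedded hypercovers
and fibrant Thom systems furnished by \ref{embed}, and for all atlases of $\X$.
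\end{proposition}

\begin{proof}
Let $(U^a_\bullet\to V^a_\bullet,K^a,T^a)$, for $a=1,2$, be two choices. Apply
\ref{embed} to
$U^1_\bullet\times_{\Y'}U^2_\bullet\to V^1_\bullet\times_\Y V^2_\bullet$. This
gives a third embedded hypercover, mapping smoothly to both. By
\ref{examples}(b), the three together form one embedded resolution, indexed by
the product of the strictly simplicial index category with the contractible
poset $\{1\leftarrow3\to2\}$. By \ref{rectify}, $K^1$ and $K^2$ extend to a
Thom system on it.

Put $T^3=T^1\times_\X T^2$, and run the proof of \ref{basechange} on this
resolution, using the atlas $T^a$ over the index $a$. The pullback $K'$ is
still a Thom system, since changing the atlas only adds cartesian transition
squares. We obtain one isomorphism $\beta$ on $\Y'$. The functor $[K,-]$, the
map $(\dagger)$, the isomorphism $\theta$, and the isomorphisms of \ref{push}
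and \eqref{pull-chart} all commute with restriction to the part $a=1$ or $a=2$
of the diagram. So $\beta$ restricts on $U^a_\bullet$ to the isomorphism given
by the $a$-th choice. By \ref{descent-stack}(i), both choices give $\beta$.
\end{proof}

\subsection{K\"unneth formula}

Write $A_1\boxtimes A_2=\mathrm{pr}_1^*A_1\otimes\mathrm{pr}_2^*A_2$ on a
product over $S$.

\begin{theorem}
Let $f_a:\X_a\to\Y_a$ be of finite type and $A_a\in\D_c^-(\X_a)$, for $a=1,2$.
There is a canonical isomorphism
$(f_1\times f_2)_!(A_1\boxtimes A_2)\simeq f_{1!}A_1\boxtimes f_{2!}A_2$.
\end{theorem}

\begin{proof}
By \ref{projection} and \ref{basechange},
\[
(f_1\times\mathrm{id})_!(A_1\boxtimes A_2)\simeq
(f_1\times\mathrm{id})_!\mathrm{pr}_1^*A_1\otimes\mathrm{pr}_2^*A_2\simeq
f_{1!}A_1\boxtimes A_2.
\]
Apply $(\mathrm{id}\times f_2)_!$ and repeat the argument in the second
variable.
\end{proof}

This completes the proof of Theorem \ref{main}.

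\begin{thebibliography}{SGA4$\frac12$}
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).
\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{The pro-\'etale topology for
schemes}, Ast\'erisque 369 (2015).
\bibitem[BK]{BK} A. K. Bousfield, D. M. Kan, \emph{Homotopy limits, completions
and localizations}, Lecture Notes in Math.\ 304 (1972).
\bibitem[CT]{CT} B. Chiarellotto, N. Tsuzuki, \emph{Cohomological descent of
rigid cohomology for \'etale coverings}, Rend.\ Sem.\ Mat.\ Univ.\ Padova 109
(2003).
\bibitem[CLL]{CLL} B. Cnossen, T. Lenz, S. Linskens, \emph{Universality of span
2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.
\bibitem[DKS]{DKS} W. G. Dwyer, D. M. Kan, J. H. Smith, \emph{Homotopy
commutative diagrams and their realizations}, J. Pure Appl.\ Algebra 57 (1989).
\bibitem[HM]{HM} C. Heyer, L. Mann, \emph{6-functor formalisms and smooth
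representations}, arXiv:2410.13038.
\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Categories and sheaves},
Springer, 2006.
\bibitem[Kh]{Kh} A. A. Khan, \emph{Lisse extensions of weaves},
arXiv:2501.04114.
\bibitem[LO]{LO} Y. Laszlo, M. Olsson, \emph{The six operations for sheaves on
Artin stacks I: Finite coefficients}, arXiv:math/0512097; published in revised
form in Publ.\ Math.\ IH\'ES 107 (2008).
\bibitem[LMB]{LMB} G. Laumon, L. Moret-Bailly, \emph{Champs alg\'ebriques},
Springer, 2000.
\bibitem[LZ]{LZ} Y. Liu, W. Zheng, \emph{Enhanced six operations and base
change theorem for higher Artin stacks}, arXiv:1211.5948.
\bibitem[Ol]{Ol} M. Olsson, \emph{Sheaves on Artin stacks}, J. Reine Angew.\
Math.\ 603 (2007).
\bibitem[Qu]{Qu} D. Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes
in Math.\ 341 (1973).
\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie
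des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math.\ 269,
270, 305.
\bibitem[SGA4$\frac12$]{SGA45} P. Deligne, \emph{Cohomologie \'etale}, Lecture
Notes in Math.\ 569 (1977).
\bibitem[SGA5]{SGA5} A. Grothendieck et al., \emph{Cohomologie $l$-adique et
fonctions L}, Lecture Notes in Math.\ 589 (1977).
\bibitem[SP]{SP} \emph{The Stacks Project}, chapter Cohomology on Sites,
section on formal results on cohomological descent.
\bibitem[Zh]{Zh} W. Zheng, \emph{Six operations and Lefschetz--Verdier formula
for Deligne--Mumford stacks}, arXiv:1006.3810.
\end{thebibliography}

\end{document}
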